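\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\title{All-loop derivation of the NSVZ relations for ${\cal N}=1$ supersymmetric theories with multiple gauge couplings and kinetic mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the NSVZ relations in all orders of perturbation theory for renormalizable ${\cal N}=1$ supersymmetric theories with an arbitrary product gauge group, regularized by higher covariant derivatives. Chiral matter, Yukawa couplings, and kinetic mixing of several $U(1)$ factors are allowed. The relations hold for the renormalization group functions defined in terms of the bare couplings under any subtraction prescription, and for the standard ones in the HD+MSL scheme. The latter statement was conjectured by Korneev, Plotnikov, Stepanyantz, and Tereshina. The derivation gives all quantum superfields masses that preserve the background gauge invariance, using spectator superfields for the chiral matter. The background two-point function at zero momentum is then one-loop exact in the bare parameters, and its finiteness is the integrated NSVZ equation. We also obtain a normalization condition that defines NSVZ schemes in terms of a renormalized Green function. If no one-loop gauge $\beta$-function vanishes, we prove that every NSVZ scheme satisfies this condition.
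\end{abstract}

\section{Introduction}

Supersymmetric extensions of the Standard model are tested to a large extent through the running of their gauge couplings, and this running is strongly constrained by supersymmetry. For a simple gauge group the $\beta$-function is expressed through the anomalous dimension of the matter superfields by the NSVZ equation \cite{NSVZ,SV},
\begin{equation}\label{Simple}
\frac{\beta(\alpha,\lambda)}{\alpha^2}=-\frac{3C_2-T(\cR)+\tr\big(C(\cR)\,\gamma(\alpha,\lambda)\big)/\dim G}{2\pi(1-C_2\alpha/2\pi)}.
\end{equation}
Here $\cR$ is the matter representation, $T(\cR)$ is its index, and $C(\cR)$ and $C_2$ are the Casimir operators of $\cR$ and of the adjoint representation.

Equation (\ref{Simple}) is scheme dependent, and in the $\overline{\rm DR}$ scheme it fails at three loops \cite{JJN}. A prescription under which it holds in all orders is HD+MSL \cite{KS13}: the theory is regularized by Higher covariant Derivatives \cite{Slavnov}, and one makes Minimal Subtractions of Logarithms. This was proved for ${\cal N}=1$ SQED in \cite{S11,KS13}, and for a simple non-Abelian group by Stepanyantz in \cite{S16,S19,S20}. In those papers the loop integrals are written as integrals of double total derivatives, and their singularities are summed. The Adler function of SQCD was treated in the same way in \cite{ShSt}.

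Realistic models have several gauge couplings. The form of the exact equations in this case has long been known from holomorphy \cite{Shifman96}, and holomorphy was applied to kinetic mixing in \cite{Mixing}. These arguments do not say which subtraction prescription produces the equations. Korneev, Plotnikov, Stepanyantz, and Tereshina \cite{KPST} conjectured that HD+MSL does. They constructed the regularization, proved the finiteness of the triple gauge-ghost vertices, and described a family of finite renormalizations that preserve the equations. The all-loop derivation was left open. The conjecture has since been used to obtain three-loop $\beta$-functions \cite{HSS,H25,HS25} and renormalization group invariants \cite{RS,KS24}. To our knowledge it has not been derived.

In this paper we prove it and extend it to theories with kinetic mixing, which were not considered in \cite{KPST}. Total derivatives are not needed. The steps are as follows.

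1. All quantum superfields are given masses compatible with the background gauge invariance. For matter in a complex representation this is done with spectators that interact only with the background.

2. In the massive theory, supergraphs with two or more loops do not contribute to the background two-point function at zero momentum.

3. The one-loop contribution is found exactly as a function of the bare masses and the bare gauge parameters. Through them it contains the renormalization constants of the matter, of the ghosts, and of the quantum gauge superfields.

4. The result must be finite when the cutoff is removed. This requirement is the NSVZ equation.

Several of the ideas involved are old. The covariant non-renormalization argument behind step 2 is due to Grisaru and Siegel \cite{GS}. Shifman and Vainshtein \cite{SV} traced the higher loops in Eq.~(\ref{Simple}) to the infrared region. They also observed that in a massive theory the low-energy coupling is one-loop exact in the bare masses, see also \cite{Shifman96}. The related rescaling anomaly is discussed in \cite{AHM}, and a mass for the gauge superfield was used as an infrared regulator in \cite{PS}. What we add is a massive deformation that works for every gauge group and matter content, together with its exact evaluation in the higher derivative regularization. This includes the dependence on the gauge parameters, which is needed to identify the scheme.

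Section~\ref{S_Statement} states the result, and Sect.~\ref{S_Examples} gives examples. The regularization and the known facts that we use are collected in Sect.~\ref{S_HD}. The derivation occupies Sect.~\ref{S_Derivation}. In Sect.~\ref{S_Schemes} we determine all NSVZ schemes.

\section{The NSVZ equations for theories with multiple gauge couplings and kinetic mixing}\label{S_Statement}

Let the gauge group be
\begin{equation}
G=G_1\times\ldots\times G_n\times U(1)^r,
\end{equation}
with simple compact factors $G_K$. The indices $A,B$ run over the whole Lie algebra, and $u,v$ run over its Abelian part. The chiral superfields $\phi_i$ lie in a representation $\cR$ with generators $T^A$. The Abelian generators are also denoted by $Q^u$. We assume that there are no gauge anomalies and no one-loop Fayet--Iliopoulos term,
\begin{equation}
\tr\big(T^A\{T^B,T^C\}\big)=0;\qquad \tr Q^u=0.
\end{equation}
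The massless action is
\begin{align}\label{Action}
S={}&\frac{(\alpha_0^{-1})^{AB}}{16\pi}\,{\rm Re}\int d^4x\,d^2\theta\,(W^a)^A(W_a)^B+\frac14\int d^4x\,d^4\theta\,\phi^+e^{2V}\phi\nonumber\\
&+\Big(\frac16\lambda_0^{ijk}\int d^4x\,d^2\theta\,\phi_i\phi_j\phi_k+\mbox{c.c.}\Big).
\end{align}
On the factor $G_K$ the matrix $(\alpha_0^{-1})^{AB}$ equals $\delta^{AB}/\alpha_{0K}$. Its Abelian block is an arbitrary positive symmetric matrix, whose off-diagonal entries describe the kinetic mixing. We put $C_2^{AB}=f^{ACD}f^{BCD}$, which equals $C_2(G_K)\delta^{AB}$ on $G_K$ and vanishes on the Abelian block. For a matrix $X$ commuting with the generators we define
\begin{equation}
\tr(T^AT^BX)\equiv T_K(X)\,\delta^{AB}\qquad\mbox{for $A,B$ in $G_K$}.
\end{equation}

The matter is renormalized as $\phi=\sqrt Z\,\phi_R$. The positive matrix $Z$ commutes with the generators and need not be diagonal. The standard renormalization group functions (RGFs) are
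\begin{equation}\label{RGF}
\beta_K=\frac{d\alpha_K}{d\ln\mu};\qquad \gamma=\frac{d\ln Z}{d\ln\mu};\qquad \gamma_{V_K}=\frac{d\ln Z_{V_K}}{d\ln\mu};\qquad \gamma_{c_K}=\frac{d\ln Z_{c_K}}{d\ln\mu},
\end{equation}
with the bare parameters fixed. The constants $Z_{V_K}$ and $Z_{c_K}$ renormalize the quantum gauge superfield and the Faddeev--Popov ghosts of $G_K$. The RGFs defined in terms of the bare couplings are $d\alpha_0/d\ln\Lambda$, $-d\ln Z/d\ln\Lambda$, and so on, with the renormalized parameters fixed. Here $\Lambda$ is the cutoff.

The NSVZ equations for the theory (\ref{Action}) read
\begin{align}
\frac{\beta_K}{\alpha_K^2}&=-\frac{3C_2(G_K)-T_K(1-\gamma)}{2\pi\big(1-C_2(G_K)\alpha_K/2\pi\big)};\label{NSVZ_Old}\\
\frac{d(\alpha^{-1})^{uv}}{d\ln\mu}&=-\frac{1}{2\pi}\tr\big[Q^uQ^v(1-\gamma)\big].\label{NSVZ_Mixing}
\end{align}
The second form of Eq.~(\ref{NSVZ_Old}), introduced in \cite{S16,KPST}, is
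\begin{equation}\label{NSVZ_New}
\frac{\beta_K}{\alpha_K^2}=-\frac{1}{2\pi}\Big[C_2(G_K)\big(3-2\gamma_{V_K}-2\gamma_{c_K}\big)-T_K(1-\gamma)\Big].
\end{equation}

Our main result is the following statement.

\medskip\noindent
{\it Let the theory (\ref{Action}) be regularized as in Sect.~\ref{S_Reg}, with arbitrary positive gauge parameters. Then Eqs.~(\ref{NSVZ_Old})--(\ref{NSVZ_New}) hold in all orders

(a) for the RGFs defined in terms of the bare couplings, with $\alpha$ replaced by $\alpha_0$ and $\mu$ by $\Lambda$, under any mass-independent subtraction prescription;

(b) for the RGFs (\ref{RGF}) in the HD+MSL scheme.}

\section{Examples}\label{S_Examples}

\subsection{Theories with one $U(1)$ factor}

For $r\le1$ and diagonal $\gamma$, Eqs.~(\ref{NSVZ_Old}) and (\ref{NSVZ_Mixing}) are the equations written in \cite{KPST} for SQCD+SQED, the MSSM, and the flipped $SU(5)$ model. There they were compared with the known two-loop $\beta$-functions. By the statement above they hold to all loops in the HD+MSL scheme. This supplies the input on which the results of \cite{HSS,H25,HS25,RS,KS24} rest.

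\subsection{The MSSM with gauged $B-L$}

Add three right neutrinos $N$ to the MSSM and gauge $X=B-L$. The charges $(Y,X)$ of $Q,U,D,L,E,N$ are
\[
(\tfrac16,\tfrac13),\quad(-\tfrac23,-\tfrac13),\quad(\tfrac13,-\tfrac13),\quad(-\tfrac12,-1),\quad(1,1),\quad(0,1),
\]
and the Higgs doublets have charges $(\pm\frac12,0)$. Equation (\ref{NSVZ_Mixing}) gives
\begin{align}
\frac{d(\alpha^{-1})^{YY}}{d\ln\mu}&=-\frac1{2\pi}\Big[11-\tr\big(\tfrac16\gamma_Q+\tfrac43\gamma_U+\tfrac13\gamma_D+\tfrac12\gamma_L+\gamma_E\big)-\tfrac12\gamma_{H_u}-\tfrac12\gamma_{H_d}\Big];\nonumber\\
\frac{d(\alpha^{-1})^{YX}}{d\ln\mu}&=-\frac1{2\pi}\Big[8-\tr\big(\tfrac13\gamma_Q+\tfrac23\gamma_U-\tfrac13\gamma_D+\gamma_L+\gamma_E\big)\Big];\\
\frac{d(\alpha^{-1})^{XX}}{d\ln\mu}&=-\frac1{2\pi}\Big[16-\tr\big(\tfrac23\gamma_Q+\tfrac13\gamma_U+\tfrac13\gamma_D+2\gamma_L+\gamma_E+\gamma_N\big)\Big],\nonumber
\end{align}
where the traces run over generations.

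The charge $X'=X-8Y/11$ does not mix with $Y$ at one loop. However, the trace of $YX'$ over the quarks equals $-2$, and the quark anomalous dimensions contain $-4\alpha_3/3\pi$. Hence $d(\alpha^{-1})^{YX'}/d\ln\mu$ contains the two-loop term $4\alpha_3/3\pi^2$. A diagonal matrix of Abelian couplings is therefore not stable under renormalization, and the matrix equation (\ref{NSVZ_Mixing}) is required. General two-loop equations with mixing can be found in \cite{FMPS}.

\section{The higher covariant derivative regularization}\label{S_HD}

\subsection{The regularized theory}\label{S_Reg}

We follow \cite{AKSS,KPST}. The background superfield $\bm V=\bm V^AT^A$ is introduced by the replacement $e^{2V}\to e^{2{\cal F}(V)}e^{2\bm V}$. The covariant series ${\cal F}(V)=V+O(V^2)$ absorbs the nonlinear renormalization of the quantum gauge superfield $V$. For a simple factor we extract $e_{0K}=\sqrt{4\pi\alpha_{0K}}$ from $V$ and from the ghosts, so that their components $V^A$, $c^A$, $\bar c^A$ are canonically normalized. All quantum superfields transform homogeneously under background gauge transformations.

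A function $R(x)$ of $x=-\bar\nabla^2\nabla^2/16\Lambda^2$ is inserted between the two field strengths in Eq.~(\ref{Action}). A function $F(x)$ is inserted into the matter kinetic term. These covariant derivatives contain both $V$ and $\bm V$. The gauge fixing term for $G_K$ is
\begin{equation}\label{GF}
S_{\rm gf}=-\frac1{32\xi_{0K}}\int d^4x\,d^4\theta\,\bm\nabla^2V^A\big[\cK(\cD_+/\Lambda^2)\bm{\bar\nabla}^2V\big]^A;\qquad
\cD_+\equiv-\frac{\bm{\bar\nabla}^2\bm\nabla^2}{16};\quad\cD_-\equiv-\frac{\bm\nabla^2\bm{\bar\nabla}^2}{16},
\end{equation}
where bold derivatives contain only $\bm V$. The Abelian term is similar, with any positive matrix in place of $1/\xi_{0K}$. Each simple factor has Faddeev--Popov ghosts $c,\bar c$ without higher derivatives. It also has a Nielsen--Kallosh ghost $b$ with the kinetic function $\cK$, which interacts only with $\bm V$.

We take $R$, $\cK$, and $F$ to be polynomials with coupling-independent coefficients, positive for $x\ge0$ and equal to 1 at $x=0$. Their degrees satisfy
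\begin{equation}\label{Degrees}
n_R\equiv\deg R=\deg\cK\ \ge\ n_F\equiv\deg F\ \ge\ 1.
\end{equation}
If there are no Yukawa couplings, $F=1$ with $n_R\ge1$ is also allowed.

The one-loop divergences are cancelled by Pauli--Villars determinants \cite{Slavnov,AKSS,KPST}. For each $G_K$ there are three adjoint chiral superfields with the kinetic functions $R$, $1$, $1$. The matter loop is cancelled by massive chiral superfields with the kinetic function $F$ in real representations $\cR_p$. Their determinants are raised to powers $c_p$ such that
\begin{equation}
\sum_pc_p\tr_{\cR_p}(T^AT^B)=\tr_{\cR}(T^AT^B).
\end{equation}
With mixing, this condition must also hold for the off-diagonal Abelian entries. One solution is $\cR\oplus\bar\cR$ with the power $1/2$. All Pauli--Villars masses are coupling-independent multiples of $\Lambda$.

Individual one-loop supergraphs remain divergent, and they are added by the usual rules. Loop momenta may be shifted, so that traces are cyclic. Terms without propagators, such as the Jacobians of constant rescalings, are discarded. The result is supersymmetric and invariant under the background gauge and BRST transformations.

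In Appendix~\ref{A_Degree} we show that a 1PI supergraph with $L$ loops has the degree of divergence
\begin{equation}\label{Omega}
\omega\le4-2L-E-E_0.
\end{equation}
Here $E$ is the number of external chiral and antichiral legs. The number $E_0$ counts those among them whose kinetic term has no higher derivatives. The case $E=1$ does not occur, because of the $Z_3$ symmetry of the matter, the ghost number, and the evenness of the action in the Pauli--Villars superfields.

\subsection{Renormalization}\label{S_Ren}

Besides the locality of ultraviolet divergences \cite{Collins}, we use two known results.

The first is the renormalizability of the theory \cite{PS,AKSS}. The divergences at $\Lambda\to\infty$ are removed by renormalizing $\alpha_0$, $\lambda_0$, $\phi$, the Abelian gauge parameters, and the coefficients of ${\cal F}$. In addition, for each $G_K$,
\begin{equation}\label{Renormalization}
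V^A=Z_{V_K}V^A_R;\qquad \bar c^Ac^B=Z_{c_K}\bar c^A_Rc^B_R;\qquad \xi_{0K}=Z_{V_K}^2\xi_K.
\end{equation}
The last equation says that the gauge fixing term is not renormalized. Neither is $\bm V$. In a mass-independent scheme the bare parameters and the renormalization constants are, in each order, polynomials in $\ln\Lambda/\mu$. The HD+MSL scheme is defined by the condition that at $\Lambda=\mu$ all bare quantities coincide with the renormalized ones.

The second is the theorem on the triple gauge-ghost vertices \cite{S16,KPST}. It states that, for every simple factor and at fixed renormalized parameters,
\begin{equation}\label{Triple}
\frac{d\zeta_K}{d\ln\Lambda}=0,\qquad\mbox{where}\qquad \zeta_K\equiv\Big(\frac{\alpha_{0K}}{\alpha_K}\Big)^{1/2}Z_{c_K}Z_{V_K}.
\end{equation}
Its proof in \cite{KPST} uses the Slavnov--Taylor identity of $G_K$ and the $D$-algebra of the ghost lines. It does not depend on the matrix structure of the Abelian propagator, so it applies with kinetic mixing. We need Eq.~(\ref{Triple}) only to pass from Eq.~(\ref{NSVZ_New}) to Eq.~(\ref{NSVZ_Old}).

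\section{All-loop derivation of the NSVZ equations}\label{S_Derivation}

From now on momenta and functionals are Euclidean, and the index $K$ is omitted where this cannot cause confusion. Let $X[\bm V]$ be a gauge invariant functional whose quadratic part can be expanded in the external momentum. We denote by $\cA^{AB}[X]$ the coefficient of the lowest term, $\int d^2\theta\,\bm W^A\bm W^B$. It is normalized so that the classical action gives $\cA=\alpha_0^{-1}$.

Written as an integral over the full superspace, this term contains four spinor derivatives and so has dimension 2. Consequently, a supergraph with $\omega<2$ has no overall ambiguity in its contribution to $\cA$.

\subsection{Background invariant masses}\label{S_Masses}

Introduce a commuting chiral superfield $\widetilde\phi$ in $\bar\cR$ and, for each $G_K$, an anticommuting adjoint chiral superfield $\widetilde b$. These spectators have ordinary kinetic terms that contain $\bm V$ but not $V$. The divergence of their loop is removed by Pauli--Villars determinants of mass $\mu$, which also depend only on $\bm V$. Thus the spectators add a $\Lambda$-independent functional of $\bm V$ to the effective action, and nothing else.

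Next add the mass terms
\begin{equation}\label{Masses}
m_V^2\int d^4x\,d^4\theta\,V^AV^A+\Big(\int d^4x\,d^2\theta\,\big(\widetilde\phi\,m\,\phi+m_c\,\bar c^Ac^A+\mu\,\widetilde b^Ab^A\big)+\mbox{c.c.}\Big).
\end{equation}
The numerical factors and signs, not displayed, are chosen so that the propagators of $\phi$, $c$, and $b$ have the denominators $k^2F+m^+m$, $k^2+m_c^2$, and $k^2\cK+\mu^2$. The propagator of $V$ is proportional to
\begin{equation}\label{V_Propagator}
\frac1{k^2R+m_V^2}+\frac{(R-\cK/\xi_0)\,k^2(\Pi_++\Pi_-)}{(k^2R+m_V^2)(k^2\cK/\xi_0+m_V^2)},
\end{equation}
where $\Pi_\pm$ are the chiral and antichiral projectors. The Abelian quantum superfields receive the mass term $\mu^2V^uV^u$.

The operators $k^2\Pi_\pm$ are polynomials in the spinor derivatives. Hence all propagators are regular at real Euclidean momenta, and all Green functions can be expanded at zero external momenta.

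The terms (\ref{Masses}) are invariant under background gauge transformations. They break the BRST invariance, but only softly. We choose the masses so that each term has the coefficient $\mu$ (or $\mu^2$) when written in terms of the renormalized superfields:
\begin{equation}\label{Bare_Masses}
m=\mu Z^{-1/2};\qquad m_c=\mu/Z_c;\qquad m_V=\mu/Z_V.
\end{equation}

Mass terms do not change the dimensionless counterterms \cite{Symanzik,Collins}. Any new divergence at $\Lambda\to\infty$ carries a positive power of $\mu$. It is an integral over the full superspace, so the rest of its integrand has dimension less than 2. It cannot contain chiral superfields: a pair of them already has dimension 2, a single one is forbidden by the symmetries, and the spectators have no vertices with quantum superfields. It cannot contain $\int d^2\theta\,\bm W^2$ either.

Therefore the massive theory is made finite by the renormalization constants of the massless one, together with local background invariant counterterms built from $V$ and $\bm V$ that carry positive powers of $\mu$. Let $\Gamma[\bm V]$ be its background effective action, that is, the sum of the 1PI supergraphs with only background legs. We conclude that
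\begin{equation}\label{Finite}
\cA[\Gamma]\ \mbox{ has a finite limit at $\Lambda\to\infty$ in each order of the renormalized expansion.}
\end{equation}

\subsection{Absence of contributions beyond one loop}\label{S_Higher}

We first prove an auxiliary statement.

\medskip\noindent
{\it Let $X=\int d^4x\,d^4\theta\,{\cal L}(x,\theta)$, where the superfield ${\cal L}$ is a gauge invariant functional of $\bm V$. Suppose that its terms linear and quadratic in $\bm V$ can be expanded at zero momenta. Then}
\begin{equation}\label{Lemma}
\cA[X]=0.
\end{equation}

Write ${\cal L}={\cal L}_0+{\cal L}_1(\bm V)+{\cal L}_2(\bm V,\bm V)+\ldots$, with a symmetric bilinear form ${\cal L}_2$. A gauge transformation has the form $\delta\bm V=\eta+\eta^++\mbox{commutators}$, with chiral $\eta$. Invariance under constant transformations implies that ${\cal L}_1$ depends only on the Abelian components of $\bm V$. So ${\cal L}_1$ vanishes on commutators, and the invariance of ${\cal L}$ at the order $\bm V\eta$ gives
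\begin{equation}\label{L2}
{\cal L}_2(\bm V,\eta)={\cal L}_2(\bm V,\eta^+)=0.
\end{equation}

By supersymmetry and the assumed expansion, ${\cal L}_2$ is a series of terms $({\cal O}_1\bm V)({\cal O}_2\bm V)$, where ${\cal O}_1$ and ${\cal O}_2$ are polynomials in $D_a$ and $\bar D_{\dot a}$. Equation (\ref{L2}) holds separately in each dimension, and by symmetry it applies to both arguments. Hence both operators can be chosen to annihilate all chiral and all antichiral superfields.

The operators of dimension at most 1 are spanned by
\[
1,\quad D_a,\quad \bar D_{\dot a},\quad D^2,\quad\bar D^2,\quad \bar D_{\dot a}D_a,\quad D_a\bar D_{\dot a}.
\]
On a chiral superfield $1$, $D_a$, $D^2$, $\bar D_{\dot a}D_a$ act independently, and the others vanish. On an antichiral superfield the same is true of $1$, $\bar D_{\dot a}$, $\bar D^2$, $D_a\bar D_{\dot a}$. No nonzero combination annihilates both kinds. Thus ${\cal O}_1$ and ${\cal O}_2$ each have dimension at least $3/2$, and ${\cal L}_2$ starts at dimension 3. The term that defines $\cA$ has dimension 2. This proves Eq.~(\ref{Lemma}).

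\medskip
Now expand $\Gamma$ in loops using the bare action. Let $\Gamma_1$ be the one-loop determinant of its quadratic part, including the Pauli--Villars superfields and the spectators. All other contributions are 1PI vacuum supergraphs with at least one vertex. Their propagators and vertices are exact in the background and transform covariantly.

These supergraphs may contain individually divergent subgraphs, so we must check that the covariance survives their evaluation. Multiply every propagator by $\exp(-\epsilon\Box)$. Here $\Box$ is $\cD_\pm$ for chiral and antichiral lines, and the background covariant Laplacian for $V$. For $\epsilon>0$ every supergraph with a vertex is finite and background invariant.

At $\epsilon\to0$ this method differs from the rules of Sect.~\ref{S_Reg} by local terms associated with the superficially divergent subgraphs \cite{Collins}. Both methods are background invariant, and so these terms are too. We add them to the action as a functional $S_{\rm loc}$, in which we also include the soft counterterms of Sect.~\ref{S_Masses}. By Eq.~(\ref{Omega}), the terms with quantum legs are of two kinds.

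(i) Functionals $C[V,\bm V]$ that vanish at $V=0$. Since
\[
C[V,\bm V]=\int_0^1dt\int d^4x\,d^4\theta\ V^A\,\frac{\delta C}{\delta V^A}[tV,\bm V],
\]
they are integrals of background invariant densities over the full superspace.

(ii) Terms $\int d^4x\,d^4\theta\,\chi^+f(V,\bm V)\chi$ without derivatives, where $\chi$ is a chiral superfield with a higher derivative kinetic term. Their densities are also background invariant.

A supergraph with $L\ge2$ and only background legs has $\omega\le0$. So does any supergraph obtained from it by shrinking divergent subgraphs to vertices of $S_{\rm loc}$. A supergraph with a soft counterterm has $\omega<0$. The overall local ambiguities therefore do not affect $\cA$, and it is enough to calculate $\cA$ for $\epsilon>0$ with $S_{\rm loc}$ included.

Every vertex except the Yukawa one is an integral over the full superspace of a background invariant density. For the gauge kinetic term this follows from argument (i) applied to its $V$-dependent part. If a supergraph contains such a vertex, leave the integration over its position to the last. The integrand is a background invariant superfield, and it can be expanded at zero momenta because all lines are massive. Equation (\ref{Lemma}) then applies.

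Suppose instead that the supergraph has only Yukawa vertices. The mass term joins $\phi$ only to the spectator, so $\langle\phi\phi\rangle=0$. All lines are then $\langle\phi\phi^+\rangle$ propagators, proportional to
\begin{equation}
\bm{\bar\nabla}^2\,\big(\cD_-F(\cD_-/\Lambda^2)+m^+m\big)^{-1}e^{-\epsilon\cD_-}\,\bm\nabla^2\delta^8(z-z').
\end{equation}
Use the factor $\bm{\bar\nabla}^2$ of one line to convert $d^2\theta$ at its chiral vertex into $d^4\theta$. The remaining kernel is covariant and has only massive denominators, so Eq.~(\ref{Lemma}) applies again.

Thus, to all orders and at any $\Lambda$,
\begin{equation}\label{One_Loop_Exact}
\cA[\Gamma]=\alpha_0^{-1}+\cA[\Gamma_1].
\end{equation}

\subsection{The one-loop determinant}\label{S_One_Loop}

We find $\cA[\Gamma_1]$ by differentiating it with respect to each bare parameter.

\paragraph{Chiral traces.}
Let $\Tr_\pm$ denote the traces over covariantly chiral and antichiral superfields. Let $f(x)$ be a rational function that is regular for $x\ge0$ and vanishes at infinity. Then
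\begin{equation}\label{Chiral_Trace}
\cA^{AB}\big[\Tr_\pm f(\cD_\pm)\big]=-\frac{f(0)}{2\pi}\tr(T^AT^B),
\end{equation}
with the generators taken in the relevant representation.

Indeed, on chiral superfields $\cD_+$ is the covariant Laplacian plus terms proportional to $\bm W^a\bm\nabla_a$ and $\bm\nabla^a\bm W_a$ \cite{GS}. The trace vanishes unless two spinor derivatives act on the chiral $\delta$-function. Its lowest term is therefore of second order in $\bm W^a\bm\nabla_a$, with a coefficient proportional to
\[
\int d^4k\,f''(k^2)=\pi^2f(0).
\]
To fix the constant, take a pair of chiral superfields of mass $M$ in conjugate representations. Its determinant is $\frac12\sum_\pm\Tr_\pm\ln(\cD_\pm+M^2)$, and its well-known one-loop threshold is $\cA^{AB}=-\pi^{-1}\tr(T^AT^B)\ln M+\mbox{const}$. Differentiating with respect to $\ln M^2$ gives Eq.~(\ref{Chiral_Trace}).

\paragraph{The chiral masses.}
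Diagonalize $m^+m$, which commutes with the generators. For the pair $\phi,\widetilde\phi$ with an eigenvalue $M^2$ we have
\begin{equation}
\frac{\partial\Gamma_1}{\partial\ln M^2}=\frac12\sum_\pm\Tr_\pm\frac{M^2}{\cD_\pm F(\cD_\pm/\Lambda^2)+M^2}.
\end{equation}
This is of the form (\ref{Chiral_Trace}) with $f(0)=1$, whatever $F$ is. The pairs $c,\bar c$ and $b,\widetilde b$ are treated in the same way, with the opposite sign because they anticommute. The Pauli--Villars determinant of a spectator counts as $-1/2$ of a pair of mass $\mu$ with the statistics of that spectator. Hence the dependence of $2\pi\cA^{AB}[\Gamma_1]$ on these masses is
\begin{equation}\label{Mass_Dependence}
\tr\big[T^AT^B(\ln\mu-\ln m^+m)\big]+C_2^{AB}\big(\ln m_c^2+\ln\mu^2-\ln\mu\big).
\end{equation}

\paragraph{The parameters $m_V$, ${\cal F}$, and $\alpha_0$.}
The quantum gauge superfield contributes $\frac12\Tr\ln\Delta$, where $\Delta$ is its quadratic form and the trace is over unconstrained superfields. A variation of $m_V$ changes $\Delta$ by a constant. A variation of ${\cal F}$ changes it by a matrix proportional to the background equation of motion. In neither case does a derivative act on $V$.

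So the variation $\frac12\Tr(\Delta^{-1}\delta\Delta)$ has $\omega\le-2n_R$ and converges. It is the integral over the full superspace of an invariant density with massive denominators, and by Eq.~(\ref{Lemma}) it does not contribute to $\cA$.

We may therefore put ${\cal F}(V)=V$. Then $\Delta$ is block diagonal. The Abelian block does not depend on $\bm V$, and the block of $G_K$ does not contain any coupling. Thus $\cA[\Gamma_1]$ is independent of $m_V$, ${\cal F}$, $\alpha_0$, and the Abelian gauge parameters. It does not contain $\lambda_0$ either.

\paragraph{The non-Abelian gauge parameters.}
For a simple factor, Eq.~(\ref{GF}) gives
\begin{equation}
\Delta=H+\xi_0^{-1}(L_++L_-)+m_V^2;\qquad L_\pm=\cD_\pm\,\cK(\cD_\pm/\Lambda^2).
\end{equation}
Here $H$ is the second variation of the regularized gauge action. The operator $L_+$ maps any superfield into a covariantly chiral one, and $L_-$ annihilates covariantly chiral superfields.

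The gauge action is invariant under the quantum transformation $\delta V=\eta+\eta^++O(V)$. In it $\eta$ is covariantly chiral, and the terms $O(V)$ contain no derivatives. Differentiating this invariance with respect to $V$ at $V=0$ gives
\begin{equation}
H\eta={\cal E}_+\eta;\qquad H\eta^+={\cal E}_-\eta^+,
\end{equation}
where ${\cal E}_\pm$ are multiplications by matrices proportional to the background equation of motion.

Put $h_\pm=\xi_0^{-1}L_\pm+m_V^2$. Then $\Delta\eta=(h_++{\cal E}_+)\eta$ for every covariantly chiral $\eta$, and similarly for antichiral superfields. Applying this to the image of $h_\pm^{-1}L_\pm$ we obtain
\begin{equation}
\Delta^{-1}L_\pm=h_\pm^{-1}L_\pm-\Delta^{-1}{\cal E}_\pm h_\pm^{-1}L_\pm.
\end{equation}
The first operator on the right takes values in the (anti)chiral subspace, so its trace is the trace over that subspace. Consequently,
\begin{align}\label{Xi_Derivative}
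\frac{\partial\Gamma_1}{\partial\ln\xi_0}&=-\frac1{2\xi_0}\sum_\pm\Tr\big(\Delta^{-1}L_\pm\big)\nonumber\\
&=\frac12\sum_\pm\Big[-\Tr_\pm1+\Tr_\pm\frac{m_V^2}{h_\pm}+\frac1{\xi_0}\Tr\big(\Delta^{-1}{\cal E}_\pm h_\pm^{-1}L_\pm\big)\Big].
\end{align}

The first term is the Jacobian of a constant rescaling and is discarded by the rules of Sect.~\ref{S_Reg}. It would cancel identically if the Nielsen--Kallosh action were written with the factor $1/\xi_0$ that it acquires from the averaging over gauges. The last term has $\omega\le-2n_R$ and satisfies the conditions of Eq.~(\ref{Lemma}). The middle term is given by Eq.~(\ref{Chiral_Trace}) with $f(0)=1$. Hence
\begin{equation}\label{Xi_Result}
\frac{\partial\cA^{AB}[\Gamma_1]}{\partial\ln\xi_0}=-\frac{C_2^{AB}}{2\pi}.
\end{equation}
This is consistent with the explicit one-loop integral of \cite{AKSS}. There the gauge loop enters with the weight of one adjoint chiral superfield with the kinetic function $\cK/R$.

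\paragraph{The cutoff.}
The determinant $\Gamma_1$ is finite, and $\cA[\Gamma_1]$ is dimensionless. The only dimensionful parameter not yet considered is $\Lambda$, because the remaining Pauli--Villars masses are proportional to it. The dependence on $\Lambda$ is therefore fixed by Eq.~(\ref{Mass_Dependence}), and
\begin{equation}\label{One_Loop_Result}
\cA^{AB}[\Gamma_1]=\frac1{2\pi}\tr\Big[T^AT^B\ln\frac{\Lambda\mu}{m^+m}\Big]-\frac{C_2^{AB}}{2\pi}\Big(\ln\frac\Lambda\mu+2\ln\frac\Lambda{m_c}+\ln\xi_0\Big)+\kappa^{AB}.
\end{equation}
The constants $\kappa^{AB}$ depend only on the field content and on the choice of regulators. There are no power corrections to this formula.

\subsection{The NSVZ equations and the HD+MSL scheme}

Substitute Eqs.~(\ref{Renormalization}), (\ref{Bare_Masses}), and (\ref{One_Loop_Result}) into Eq.~(\ref{One_Loop_Exact}). This gives the exact formula
\begin{align}\label{Master}
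\cA^{AB}[\Gamma]={}&(\alpha_0^{-1})^{AB}+\frac1{2\pi}\tr\Big[T^AT^B\Big(\ln\frac\Lambda\mu+\ln Z\Big)\Big]\nonumber\\
&-\frac{C_2^{AB}}{2\pi}\Big(3\ln\frac\Lambda\mu+2\ln Z_c+2\ln Z_V+\ln\xi\Big)+\kappa^{AB}.
\end{align}
In each order of the renormalized expansion the right-hand side is a polynomial in $\ln\Lambda/\mu$. By (\ref{Finite}) it has a finite limit at $\Lambda\to\infty$. Therefore it does not depend on $\Lambda$ at all.

Differentiate Eq.~(\ref{Master}) with respect to $\ln\Lambda$ at fixed renormalized parameters. For the RGFs defined in terms of the bare couplings we obtain
\begin{equation}
\frac{d(\alpha_0^{-1})^{AB}}{d\ln\Lambda}=\frac1{2\pi}\Big\{C_2^{AB}\big(3-2\gamma_V-2\gamma_c\big)-\tr\big[T^AT^B(1-\gamma)\big]\Big\}.
\end{equation}
The Abelian block is Eq.~(\ref{NSVZ_Mixing}), and the block of $G_K$ is Eq.~(\ref{NSVZ_New}). Equation (\ref{Triple}) says that $\beta_K=2\alpha_{0K}(\gamma_{V_K}+\gamma_{c_K})$. Eliminating $\gamma_{V_K}+\gamma_{c_K}$ gives Eq.~(\ref{NSVZ_Old}). This proves statement (a).

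In the HD+MSL scheme we can evaluate the $\Lambda$-independent expression (\ref{Master}) at $\Lambda=\mu$. There $\alpha_0=\alpha$ and all renormalization constants equal 1. Equating this value to the value at an arbitrary $\Lambda$ gives
\begin{equation}\label{MSL}
(\alpha^{-1}-\alpha_0^{-1})^{AB}=\frac1{2\pi}\tr\Big[T^AT^B\Big(\ln\frac\Lambda\mu+\ln Z\Big)\Big]-\frac{C_2^{AB}}{2\pi}\Big(3\ln\frac\Lambda\mu+2\ln Z_c+2\ln Z_V\Big).
\end{equation}
Its derivative with respect to $\ln\mu$ at fixed bare parameters yields Eqs.~(\ref{NSVZ_Mixing}) and (\ref{NSVZ_New}) for the RGFs (\ref{RGF}). The same boundary condition gives $\zeta_K=1$, so that $2\ln Z_{c_K}Z_{V_K}=\ln(\alpha_K/\alpha_{0K})$. Equation (\ref{NSVZ_Old}) follows. This proves statement (b).

\section{NSVZ relations and the choice of a renormalization prescription}\label{S_Schemes}

\subsection{A normalization condition for the NSVZ schemes}

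Consider any mass-independent scheme with the structure of perturbation theory. By this we mean that at $\Lambda=\mu$ the quantities $\alpha_0^{-1}-\alpha^{-1}$, $Z$, and $\lambda_0$ are power series in $\alpha$, $\lambda$, $\lambda^*$, with coefficients independent of the gauge parameters. Moreover, $Z=1$ and $\lambda_0=\lambda$ in the tree approximation. A finite rescaling of the ghosts changes neither $\beta$ nor $\gamma$, and we use it to set $\zeta_K=1$.

Define
\begin{equation}\label{B_Definition}
B^{AB}\equiv(\alpha^{-1})^{AB}-\cA^{AB}[\Gamma]-\frac{C_2^{AB}}{2\pi}\ln\xi+\kappa^{AB}.
\end{equation}
By Eq.~(\ref{Master}),
\begin{equation}\label{B_Explicit}
B^{AB}=(\alpha^{-1}-\alpha_0^{-1})^{AB}+\frac{C_2^{AB}}{2\pi}\Big(\ln\frac\alpha{\alpha_0}+3\ln\frac\Lambda\mu\Big)-\frac1{2\pi}\tr\Big[T^AT^B\Big(\ln\frac\Lambda\mu+\ln Z\Big)\Big].
\end{equation}
Setting $\Lambda=\mu$ shows that $B$ is a power series in the renormalized couplings. It is the function $B$ of \cite{GKS,KPST} for the finite renormalization that leads from HD+MSL to the given scheme.

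Differentiating Eq.~(\ref{B_Explicit}) at fixed bare parameters we find
\begin{align}
\frac{dB_K}{d\ln\mu}&=-\frac{\beta_K}{\alpha_K^2}\Big(1-\frac{C_2(G_K)\alpha_K}{2\pi}\Big)-\frac{3C_2(G_K)-T_K(1-\gamma)}{2\pi};\nonumber\\
\frac{dB^{uv}}{d\ln\mu}&=\frac{d(\alpha^{-1})^{uv}}{d\ln\mu}+\frac1{2\pi}\tr\big[Q^uQ^v(1-\gamma)\big].
\end{align}
So a scheme is NSVZ if and only if $B$ is a renormalization group invariant. In particular, it is NSVZ if the couplings obey
\begin{equation}\label{Normalization}
(\alpha^{-1})^{AB}=\cA^{AB}[\Gamma]+\frac{C_2^{AB}}{2\pi}\ln\xi+\mbox{const}^{AB}.
\end{equation}

For any choice of the finite parts of $Z$, Eq.~(\ref{Normalization}) determines $\alpha$ order by order. It is a condition on a renormalized Green function and contains neither $\Lambda$ nor the regulator functions. For non-Abelian and chiral theories it plays the role of the on-shell condition, which gives an NSVZ scheme in SQED \cite{KKS}.

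\subsection{Completeness of this class}

In \cite{KPST} only constant solutions of $dB/d\ln\mu=0$ were considered. With several couplings the flow has nontrivial invariants, so one might expect further NSVZ schemes. We now exclude them.

\medskip\noindent
{\it Suppose that $b_K\equiv3C_2(G_K)-T_K(1)\ne0$ for all $K$, and that the matrix $\tr(Q^uQ^v)$ is nondegenerate. Then a scheme is NSVZ if and only if it satisfies Eq.~(\ref{Normalization}).}

\medskip
We must show that an invariant power series $B$ is constant. Assign the weight 2 to $\alpha$ and the weight 1 to $\lambda$ and $\lambda^*$. Let $P$ be the homogeneous part of lowest positive weight in some component of $B$. The one-loop flow raises the weight by 2, and higher loops raise it by at least 4. Hence the polynomial $P$ is invariant under the one-loop flow.

In terms of $\tau=-\ln\mu$ this flow is
\begin{equation}
\alpha_K^{-1}(\tau)=\alpha_K^{-1}(0)-\frac{b_K\tau}{2\pi};\qquad(\alpha^{-1})^{uv}(\tau)=(\alpha^{-1})^{uv}(0)+\frac{\tau}{2\pi}\tr(Q^uQ^v);
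\end{equation}
\begin{equation}
\frac{d\lambda^{ijk}}{d\tau}=-\frac12\big(\lambda^{ljk}\gamma_l{}^i+\lambda^{ilk}\gamma_l{}^j+\lambda^{ijl}\gamma_l{}^k\big);\qquad\gamma=-\frac1\pi\alpha_{AB}T^AT^B+\frac{N}{4\pi^2},
\end{equation}
where $N_i{}^j=\lambda^*_{imn}\lambda^{jmn}$.

The invariance of $P$ is a polynomial identity, so it also holds for negative $\alpha_K$. Take the open set of initial data in which $b_K\alpha_K<0$ for all $K$ and the Abelian block is positive. On this set $\alpha(\tau)$ is regular for $\tau\ge0$ and tends to zero.

For $y=\tr N=\lambda^*_{ijk}\lambda^{ijk}$ we use $N\ge0$ and $\tr N^2\ge y^2/\dim\cR$ to obtain
\begin{equation}
\frac{dy}{d\tau}=-3\tr(\gamma N)\le-\frac{3y^2}{4\pi^2\dim\cR}+C\,\|\alpha(\tau)\|\,y,
\end{equation}
with a constant $C$. Thus $y$ stays bounded. For any $\delta>0$ and all sufficiently large $\tau$, the right-hand side is below a fixed negative number whenever $y\ge\delta$. Hence $y\to0$.

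Every trajectory starting in this open set therefore tends to the origin, where $P=0$. Since $P$ is constant along trajectories, it vanishes on an open set and hence identically. So $B$ is constant, as claimed.

The hypotheses hold for the MSSM, for the flipped $SU(5)$ model, and for the $B-L$ model of Sect.~\ref{S_Examples}.

\section*{Conclusion}

We have derived both forms of the NSVZ equations for renormalizable ${\cal N}=1$ theories with any product gauge group, together with the matrix equation (\ref{NSVZ_Mixing}) for kinetic mixing. They hold in all orders for the RGFs defined in terms of the bare couplings, and for the standard RGFs in the HD+MSL scheme. This establishes the conjecture of \cite{KPST}.

All of these equations follow from the single formula (\ref{Master}). In it the matter and ghost anomalous dimensions enter through the bare masses, and $\gamma_V$ enters through the bare gauge parameter. The Abelian quantum superfields do not interact with the background at the quadratic level. This explains the observation of \cite{KPST} that only the anomalous dimension of $V_K$, and of no other gauge superfield, appears in $\beta_K$. For a simple group we obtain a short alternative to the derivation of \cite{S19,S20}.

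The derivation is perturbative and takes the renormalizability of the theory as known. It covers polynomial regulators satisfying Eq.~(\ref{Degrees}). We have not treated exponential regulators or the case $\deg F>\deg R$. If some $b_K$ vanishes, the NSVZ equations and the sufficiency of Eq.~(\ref{Normalization}) remain valid, but we have not proved that this condition is necessary.

\appendix

\section{The degree of divergence}\label{A_Degree}

Without higher derivatives a supergraph has $\omega\le2-E$. Let $d_\chi$ be the degree of the kinetic function of a chiral superfield $\chi$, so that $d_\chi\in\{0,n_F,n_R\}$. The regulators change the count as follows. Each $V$ propagator loses $2n_R$ powers of momentum, and each vertex with only gauge legs gains at most $2n_R$. Each $\chi$ propagator loses $2d_\chi$, and each gauge vertex on a $\chi$ line gains at most $2d_\chi$. Yukawa vertices gain nothing.

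Let the supergraph have $P_V$ gauge propagators, $N_g$ vertices with only gauge legs, and $N_Y$ Yukawa vertices. Put $J=2(P_V-N_g)$, and let $E_\chi$ be the number of external $\chi$ legs. Counting the ends of the chiral lines and the loops gives
\begin{equation}\label{Counting}
\omega\le2-E-n_RJ-3n_FN_Y+\sum_\chi d_\chi E_\chi;\qquad J+N_Y=2L-2+E.
\end{equation}

Let $E'=E-E_\phi$ be the number of external ghost and Pauli--Villars legs. In a 1PI supergraph every vertex with only gauge legs has at least two internal lines. Every open ghost or Pauli--Villars line carries at least two ends of internal $V$ lines. Hence $J\ge E'$.

Put $\nu=\min(n_R,3n_F)$, or $\nu=n_R$ in a theory without Yukawa couplings. By Eq.~(\ref{Degrees}), $\nu\ge\max(n_F,1)$. Then
\[
n_RJ+3n_FN_Y\ge n_RE'+\nu(2L-2+E_\phi).
\]
Substituting this into Eq.~(\ref{Counting}) we obtain
\begin{equation}
\omega\le2-E-2\nu(L-1)-(\nu-n_F)E_\phi-\sum_{\chi\ne\phi}(n_R-d_\chi)E_\chi\le4-2L-E-E_0,
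\end{equation}
which is Eq.~(\ref{Omega}). The masses (\ref{Masses}) do not increase $\omega$.

\begin{thebibliography}{99}
\small

\bibitem{NSVZ} V.~A.~Novikov, M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl.\ Phys.\ B {\bf 229} (1983) 381; D.~R.~T.~Jones, Phys.\ Lett.\ B {\bf 123} (1983) 45.

\bibitem{SV} M.~A.~Shifman and A.~I.~Vainshtein, Nucl.\ Phys.\ B {\bf 277} (1986) 456.

\bibitem{JJN} I.~Jack, D.~R.~T.~Jones and C.~G.~North, Nucl.\ Phys.\ B {\bf 486} (1997) 479, hep-ph/9609325.

\bibitem{KS13} A.~L.~Kataev and K.~V.~Stepanyantz, Nucl.\ Phys.\ B {\bf 875} (2013) 459, arXiv:1305.7094.

\bibitem{Slavnov} A.~A.~Slavnov, Nucl.\ Phys.\ B {\bf 31} (1971) 301; Theor.\ Math.\ Phys.\ {\bf 33} (1977) 977.

\bibitem{S11} K.~V.~Stepanyantz, Nucl.\ Phys.\ B {\bf 852} (2011) 71, arXiv:1102.3772.

\bibitem{S16} K.~V.~Stepanyantz, Nucl.\ Phys.\ B {\bf 909} (2016) 316.

\bibitem{S19} K.~V.~Stepanyantz, JHEP {\bf 10} (2019) 011, arXiv:1908.04108.

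\bibitem{S20} K.~V.~Stepanyantz, Eur.\ Phys.\ J.\ C {\bf 80} (2020) 911, arXiv:2007.11935.

\bibitem{ShSt} M.~Shifman and K.~Stepanyantz, Phys.\ Rev.\ Lett.\ {\bf 114} (2015) 051601.

\bibitem{Shifman96} M.~Shifman, Int.\ J.\ Mod.\ Phys.\ A {\bf 11} (1996) 5761, hep-ph/9606281.

\bibitem{Mixing} K.~Benakli and M.~D.~Goodsell, arXiv:0909.0017; M.~Goodsell, J.~Jaeckel, J.~Redondo and A.~Ringwald, arXiv:0909.0515.

\bibitem{KPST} D.~S.~Korneev, D.~V.~Plotnikov, K.~V.~Stepanyantz and N.~A.~Tereshina, JHEP {\bf 10} (2021) 046, arXiv:2108.05026.

\bibitem{HSS} O.~Haneychuk, V.~Shirokova and K.~Stepanyantz, JHEP {\bf 09} (2022) 189, arXiv:2207.11944.

\bibitem{H25} O.~V.~Haneychuk, arXiv:2501.05174.

\bibitem{HS25} O.~V.~Haneychuk and K.~V.~Stepanyantz, arXiv:2501.06500.

\bibitem{RS} D.~Rystsov and K.~Stepanyantz, ``All-loop renormalization group invariants for MSSM'' (2024); see also K.~Krylov, D.~Rystsov and K.~Stepanyantz, arXiv:2604.23329.

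\bibitem{KS24} A.~L.~Kataev and K.~V.~Stepanyantz, arXiv:2410.12070.

\bibitem{GS} M.~T.~Grisaru and W.~Siegel, Nucl.\ Phys.\ B {\bf 201} (1982) 292; S.~J.~Gates, M.~T.~Grisaru, M.~Ro\v cek and W.~Siegel, {\it Superspace}, Benjamin/Cummings, 1983.

\bibitem{AHM} N.~Arkani-Hamed and H.~Murayama, JHEP {\bf 06} (2000) 030, hep-th/9707133.

\bibitem{PS} O.~Piguet and K.~Sibold, Nucl.\ Phys.\ B {\bf 197} (1982) 257, 272; Nucl.\ Phys.\ B {\bf 248} (1984) 336; {\it Renormalized Supersymmetry}, Birkh\"auser, 1986.

\bibitem{FMPS} R.~M.~Fonseca, M.~Malinsk\'y, W.~Porod and F.~Staub, arXiv:1107.2670.

\bibitem{AKSS} S.~S.~Aleshin, A.~E.~Kazantsev, M.~B.~Skoptsov and K.~V.~Stepanyantz, JHEP {\bf 05} (2016) 014, arXiv:1603.04347; A.~E.~Kazantsev, M.~B.~Skoptsov and K.~V.~Stepanyantz, Mod.\ Phys.\ Lett.\ A {\bf 32} (2017) 1750194.

\bibitem{Collins} J.~C.~Collins, {\it Renormalization}, Cambridge University Press, 1984.

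\bibitem{Symanzik} K.~Symanzik, Commun.\ Math.\ Phys.\ {\bf 16} (1970) 48.

\bibitem{GKS} I.~O.~Goriachuk, A.~L.~Kataev and K.~V.~Stepanyantz, Phys.\ Lett.\ B {\bf 785} (2018) 561, arXiv:1808.02050.

\bibitem{KKS} A.~L.~Kataev, A.~E.~Kazantsev and K.~V.~Stepanyantz, Eur.\ Phys.\ J.\ C {\bf 79} (2019) 477.

\end{thebibliography}

\end{document}
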